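# An Arrhenius Law for the Onset of Oscillations in a Delay-Coupled Network of Noisy Bistable Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** An infinite ensemble of bistable elements with noise strength $D$, global coupling $\varepsilon$ and delay $\tau$ is analyzed without a Gaussian or two-state approximation. We prove that, as $D\to0$, the shortest delay $\tau_c$ that supports an oscillating mean field obeys
$$D\ln\tau_c\;\to\;\tfrac14\,(1+|\varepsilon|)^{1/2}\,(1-3|\varepsilon|)_+^{3/2}.$$
For $|\varepsilon|<1/3$ every solution becomes stationary below this scale. Above it there are oscillations of full amplitude, whose number grows at least linearly with $\tau$. For $-2<\varepsilon<0$ the disordered state stays stable up to $D\ln\tau\approx1/4$, so the transition is first order, with an exponentially wide region of coexistence. At every noise strength, oscillations exist for some delay if and only if $|\varepsilon|>D/\langle x^2\rangle$, and for positive feedback none of them is stable.

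## 1. Introduction

Noise makes a bistable element hop between its wells, and delayed feedback can organize the hopping of many elements into a collective rhythm. Huber and Tsimring [1] simulated such a network and found coexisting oscillatory states, hysteresis and coherence resonance. Their theory uses a Gaussian closure and a two-state model, whose Hopf bifurcation is subcritical at weak noise [2]. Pototsky and Janson [3] studied the linear stability boundary through the Fokker–Planck equation, and Kimizuka, Munakata and Rosinberg [4] partly solved the two-state model for two elements.

A stability analysis locates the loss of the disordered state. At a first-order transition, however, oscillations appear earlier. To our knowledge their region of existence has not been determined for the Langevin equations.

We find this region at weak noise, sharply on the exponential scale and for arbitrary coupling. The closest result is Freidlin's threshold for an externally forced element [5], which follows the forcing only if the period exceeds the Kramers time of the lowest barrier. In the network the forcing is unknown and must reproduce itself, and oscillations of arbitrarily small amplitude must also be excluded. We treat the first problem with a class of pulses that the dynamics preserves, and the second with an estimate of the entropy production.

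## 2. Langevin Model

In the limit of infinitely many elements, each one obeys
$$dx=[f(x)+h(t)]\,dt+\sqrt{2D}\,dW,\qquad h(t)=\varepsilon X(t-\tau),\qquad X=\mathbb E\,x,\tag{1}$$
where $f=-V'=x-x^3$ and $\tau>0$. We write $g=|\varepsilon|$. The initial data are a bounded continuous history on $[-\tau,0)$ and a law of $x(0)$ with finite second moment. Stepping forward by $\tau$ gives a unique solution. An *oscillatory state* is a periodic solution with nonconstant $X$.

The moment $v=\mathbb Ex^2$ satisfies $\dot v\le2(v-v^2+|h|\sqrt v+D)$, so $X$ is bounded. In a bounded field all moments are bounded after unit time, uniformly in the starting point and in $D\le1$. Hence $\dot X=\mathbb Ef(x)+h$ is bounded and uniformly continuous at large times. We often use the comparison principle: with a common noise, ordered fields and starting points give ordered paths.

For $t>0$ the density $\rho$ is positive, smooth in $x$ and rapidly decaying. It satisfies $\partial_t\rho=-\partial_xj$ with $j=(f+h)\rho-D\partial_x\rho$. The free energy $F=\int(D\rho\ln\rho+V\rho)$ is bounded below, and with the entropy production $\sigma=\int j^2/\rho$ we have
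$$\dot F=-\sigma+h\dot X,\qquad \dot X^2=\Big(\int j\Big)^2\le\sigma.\tag{2}$$
Since $h\dot X=\varepsilon X\dot X-\varepsilon\dot X\int_{t-\tau}^t\dot X$, it follows that
$$\int_{t_0}^{t_1}\sigma\,dt\le C+g\tau\int_{t_0}^{t_1}\dot X^2dt,\tag{3}$$
with $C$ independent of $t_1$. Over a period of an oscillatory state one can take $C=0$, so such a state requires $\tau\ge1/g$.

## 3. Exact Response

Eberle [6] obtained contraction rates for diffusions by reflection coupling. Applied to two elements in the same field, this coupling gives their distance $d$ a drift of at most $d-d^3/4$ and a diffusion constant $4D$. Let $\Gamma(0)=0$, $\Gamma'(d)=\exp[-\min(d^2,8)/4D]$ and $\gamma=e^{-2/D}$. Then $\gamma d\le\Gamma\le d$ and $4D\Gamma''+(d-d^3/4)\Gamma'\le-\gamma\Gamma$. The initial law is therefore forgotten exponentially fast, and
$$\Phi_{t,s}(y):=\partial_y\mathbb E[x(t)\mid x(s)=y]=\mathbb E\big[e^{\int_s^tf'(x)}\,\big|\,x(s)=y\big]\le\gamma^{-1}e^{-\gamma(t-s)}.$$
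For bounded fields and $D\le1$ we also have
$$\Phi_{t,s}\le C D^{-1/2}.\tag{4}$$
For $t-s\le2$ this follows from $f'\le1$. For longer times, the coupled elements fail to meet within unit time with probability at most $Cd/\sqrt D$, and their means are bounded one time unit later.

For a bounded field on the whole time axis, let $G[h]$ be the mean of an element started in the infinite past. Differentiating (1) with respect to the field gives
$$\frac{\delta G[h](t)}{\delta h(s)}=K_h(t,s):=\mathbb E\,e^{\int_s^tf'(x)},\qquad 0<K_h(t,s)\le\gamma^{-1}e^{-\gamma(t-s)}.\tag{5}$$
Thus $G$ is strictly order preserving. By dominated convergence and translation invariance, $G[h]=K_0*h+o(\|h\|_\infty)$.

A constant field gives the Gibbs mean $S(h)$. This function is odd and sublinear. It is concave for $h\ge0$ by the GHS inequality [7], which applies because $V$ is even and $V'$ is convex on $[0,\infty)$, and analyticity makes the concavity strict. Put
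$$\varepsilon_c=1/S'(0)=D/\langle x^2\rangle,$$
where the average has weight $e^{-V/D}$. As in the undelayed model [8], the largest root $m_D$ of $c=S(gc)$ is zero for $g\le\varepsilon_c$, and is the only positive root for $g>\varepsilon_c$. By (5), $\limsup|X|\le S(g\limsup|X|)$. This small-gain argument [9] yields
$$\limsup_{t\to\infty}|X(t)|\le m_D.\tag{6}$$

Let $\mu$ be the spectral measure of the function $x$ for minus the generator at $h=0$. Integration by parts gives $K_0(t)=\int e^{-\lambda t}\nu(d\lambda)$, where $\nu=\lambda\mu/D$ is a probability measure on $[\gamma,\infty)$. The characteristic equation of the disordered state $X=0$ is (compare [3])
$$\varepsilon\chi(z)e^{-z\tau}=1,\qquad\chi(z)=\int\frac{\nu(d\lambda)}{\lambda+z}.\tag{7}$$
The identity
$$|\chi(i\omega)|^2=\iint\Big[\frac{\lambda}{\lambda^2+\omega^2}+\frac{\lambda'}{\lambda'^2+\omega^2}\Big]\frac{\nu(d\lambda)\nu(d\lambda')}{\lambda+\lambda'}$$
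shows that $|\chi(i\omega)|$ decreases strictly from $1/\varepsilon_c$ to $0$. For $g>\varepsilon_c$ there is thus a unique $\omega_0>0$ with $g\chi(i\omega_0)=e^{-i\theta}$, and $0<\theta<\pi/2$. Imaginary roots occur exactly at the delays
$$\tau_n=(n\pi-\theta)/\omega_0,\qquad n\ge1,\quad(-1)^n=\operatorname{sign}\varepsilon.\tag{8}$$
They cross to the right, because $\operatorname{Re}(dz/d\tau)^{-1}=-\omega^{-1}\partial_\omega\ln|\chi(i\omega)|>0$.

Roots with $\operatorname{Re}z\ge0$ satisfy $|z|\le g$, and for $\varepsilon<0$ there are none at $\tau=0$. With negative feedback the disordered state is therefore linearly stable for $\tau<\tau_1$ and linearly unstable for $\tau>\tau_1$. In the first case it is also locally asymptotically stable: the linearized Volterra equation has an integrable resolvent by the Paley–Wiener theorem, which absorbs the remainder $o(\|h\|_\infty)$.

## 4. Weak-Noise Dynamics

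Let $h_*=2/(3\sqrt3)$. For $|h|<h_*$ the roots of $f+h$ are $x_-(h)<x_0(h)<x_+(h)$. The root $x_+$ persists for larger $h$, and $x_+'\le1/2$ for $h\ge0$. The barrier of the left well, $B(h)=\int_{x_-}^{x_0}|f+h|\,dx$, decreases strictly from $1/4$ to $0$ on $[0,h_*]$. We set $B=0$ beyond $h_*$.

A fully ordered ensemble sits at $m=\sqrt{1+g}$, the solution of $x_+(gm)=m$. Since $f(x)+gm=(m-x)(x^2+mx+g)$, the barrier in the field that it produces is
$$\Delta:=B(gm)=\tfrac14(1+g)^{1/2}(1-3g)_+^{3/2}.\tag{9}$$

We write $x\ge y-o(1)$ if, for each $\zeta>0$, $\mathbb P(x<y-\zeta)\to0$ as $D\to0$, uniformly over the fields and times considered. Bounded second moments carry such statements over to means. Freidlin–Wentzell theory for constant fields [10, Chs. 4 and 6] and comparison give the following facts for an element started at $y$, locally uniformly in $y$.

- **(K1)** If $h\ge c>0$, then $x(t)\ge\min(y,x_+(c))-o(1)$ for all $t$, provided $y$ is in the basin of $x_+(c)$. For $c<h_*$ and any $y$, the same holds with $x_-(c)$ in place of $x_+(c)$. If instead $h\le c$, then $x(t)\le\max(y,x_+(c))+o(1)$, and $y$ can be omitted once $t\ge1/D$.
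- **(K2)** If $h\le c<h_*$, $y<x_0(c)$ and $E<B(c)$, then $x(t)\le\max(y,x_-(c))+o(1)$ for $t\le e^{E/D}$.
- **(K3)** If $h\ge c>0$ and $E>B(c)$, then $x(t)\ge x_+(c)-o(1)$ for $t\ge e^{E/D}$.
- **(K4)** In a constant field, the probability of climbing a height $I$ within a time polynomial in $1/D$ is at most $e^{-(I-o(1))/D}$.

The first lemma says that a varying field cannot hold elements near the barrier.

**Lemma 1.** *Let $|h(t)|\le h_1$ with $0<h_1<h_*$. Put $a_0=|x_0(h_1)|$, $a_1=|x_-(h_1)|$ and $I(y)=\int_y^{a_1}(f-h_1)\,dx$. For $a_0<y<a_1$, any starting point and $t\ge D^{-3}$,*
$$\mathbb P\Big(\min_{[t,t+1]}|x|\le y\Big)\le e^{-(I(y)-o(1))/D}.$$

Here $I(y)>0$ and $I(a_0)=B(h_1)$.

*Proof.* Choose $a_0<a'<1/\sqrt3<a''<a_1$ with $a''>y$. The interval $[-a_0,a_0]$ is backward invariant for $\dot\xi=f(\xi)+h$, so it contains a solution $\xi(t)$ for all $t\ge0$. On $[-a',a']$ the function $f$ increases, so $(x-\xi)^2$ has drift at least $2D$. The mean exit time from this interval is therefore at most $2/(3D)$.

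For $a'\le|x|\le a''$ the drift points strictly outward. From any starting point, an element thus reaches $|x|\ge a''$ within time $3/D$ with probability at least $1/2$. It does so during $[t-D^{-3},t]$ except with probability $2^{-\lfloor1/(3D^2)\rfloor}$. By comparison with the constant field $\mp h_1$ and (K4), it then reaches $|x|=y$ before time $t+1$ with probability at most $e^{-(I(y)-I(a'')-o(1))/D}$. Now let $a''\to a_1$. ∎

We next describe signals whose shape the ensemble reproduces. Fix a small $\delta>0$ and put $M=m+\delta$, so that $x_+(gM)<M$. The construction uses a time $w$, a level $c_0\in(1,m)$, and a continuous nondecreasing function $\psi$ on $[-M,M]$ with $\psi(y)\le\min(y,c_0)$. All three are chosen below.

Since $x_+(gc)>c$ on $(0,m)$, there are levels $c_0>c_1>\dots>c_J=1/8$ with $x_+(gc_{j+1})>c_j$. Let $\ell(t)=c_0$ for $t\le4w$. After that, let $\ell$ take the values $c_1,c_2,\dots$ on successive intervals of length $2w$, and remain at $1/8$ once it gets there. Put $L=(2J+6)w$, so that $\ell(t)=1/8$ for $t>L-4w$.

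A *pulse* of length $H$ is a piecewise continuous function $u:[0,H]\to[-M,M]$, continuous on $[0,w]$, such that
$$u(t)\ge\ell(t)\quad(w\le t\le H),\qquad u(t')\ge\psi(u(t))\quad(0\le t\le t'\le w).\tag{10}$$
An ensemble is *left* if $-x_+(gM)-o(1)\le x\le-1+o(1)$, its second moment is bounded and, when $g>1/3$, its variance is $o(1)$. A *right* ensemble is the mirror image.

**Lemma 2.** *Let $\eta>0$. The parameters can be chosen with $L\le e^{(\Delta+\eta)/D}$, and with $L$ independent of $D$ if $g>1/3$, so that the following holds for small $D$. Drive a left ensemble by $h=gu$, where $u$ is a pulse of length $H\ge L$, and let $Y$ be its mean. Then there is a lag $r\in[0,2w]$, depending continuously on $Y|_{[0,2w]}$, such that*

- *$-M\le Y\le-1/8$ on $[0,r]$;*
- *$Y(r+\cdot)$ is a pulse of length $H-r$;*
- *the ensemble is right at time $H$.*

*The errors $o(1)$ do not accumulate over a sequence of pulses of alternating sign.*

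*Proof.* By (K1), $|x|\le x_+(gM)+o(1)$ for as long as $|u|\le M$. Hence $|Y|\le M$. Let $r$ be the first time at which $Y$ reaches a level $y$, averaged over $y\in[-1/4,-1/8]$. The averaging makes $r$ continuous in $Y$. It suffices to prove three claims.

- **(A)** $x(2w)\ge c_0+\zeta-o(1)$ for a fixed $\zeta>0$, in whichever well the element starts.
- **(B)** $Y\ge c_0$ on $[r+w,4w]$.
- **(C)** $Y(t')\ge\psi(Y(t))$ for $0\le t\le t'\le3w$.

Indeed, (A) gives $r\le2w$. With (K1) it gives $x(t)\ge\min[c_0+\zeta,\,x_+(g\ell(t))]-o(1)$ for $t\ge2w$. Hence $Y(t)\ge\ell(t-2w)\ge\ell(t-r)$ for these times, and $x(H)\ge1-o(1)$ with an error that does not depend on the initial one. Claims (B) and (C) supply the rest of (10).

*The case $g\le1/3$.* The barriers $B_k=B(g(m-k\delta))$ increase strictly with $k\ge1$ and tend to $\Delta$ as $\delta\to0$. Set
$$c_0=m-\delta,\qquad R=e^{(B_1+B_2)/2D},\qquad w=e^{(B_4+B_5)/2D}.$$
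Let $\psi(y)=y-2\delta$ for $y\ge m-5\delta$ and $\psi=-M$ for $y\le m-6\delta$, with linear interpolation. Since $x_+(g(m-k\delta))\ge m-k\delta/6$, claim (A) follows from (K3) on $[w,2w]$.

For (B), suppose first that $u\ge m-2\delta$ at some time in $[0,R]$. Then $u\ge m-4\delta$ on $[R,4w]$, and (K3) gives $Y\ge c_0$ on $[w,4w]$. Otherwise (K2) gives $Y\le-1/2$ on $[0,R]$, so $r\ge R$. Since $u\ge m-\delta$ on $[w,4w]$, (K3) then gives $Y\ge c_0$ on $[w+R,4w]$.

For (C), we may assume $Y(t)\ge m-6\delta$. The pulse first reaches $m-5\delta$ at some time $t_1\le w$, and by (K2) we have $Y\le-1/2$ until then. So $t>t_1$, and $h\ge c:=g(m-7\delta)$ on $[t,t']$. We bound the loss $x(t)-x(t')$ by (K1), separately for two groups of elements.

Those with $x(t)\ge x_0(c)+\delta$ lose at most $x_+(gM)-x_+(c)+o(1)\le4\delta/3+o(1)$. The others have $x(t)\le0$, so their fraction is at most $7\delta+o(1)$. Each of them loses at most $(x(t)-x_-(c))_++o(1)$, which is $O(\sqrt\delta)+o(1)$. For $g=1/3$ this holds because $x_0(c)-x_-(c)=O(\sqrt\delta)$. For $g<1/3$ take $gM<h_*$; then $t$ is exponentially large by (K2), and Lemma 1 gives $x(t)\le x_-(gM)+o(1)$ in this group. Altogether
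$$Y(t)-Y(t')\le4\delta/3+O(\delta^{3/2})+o(1)<2\delta.$$

*The case $g>1/3$.* Now $b=h_*/g<2/\sqrt3=x_+(h_*)<m$. Choose $c_0$ between $\max(1,b)$ and $2/\sqrt3$. Choose $\delta$ and $\zeta$ so small that $c_0\le m-\delta$ and $f+g(b-3\delta)\ge v_0>0$ on $[-1/3,c_0+\zeta]$. Let $\psi=b-3\delta$ for $y\ge b-\delta$ and $\psi=-M$ for $y\le b-2\delta$, with linear interpolation.

Let $\xi$ be the noise-free path from $Y(0)$. It stays below $-1/\sqrt3$ until $u$ reaches $b-\delta$. From then until $4w$ we have $u\ge b-3\delta$. So once $\xi$ reaches $-1/3$, it rises monotonically to $c_0+\zeta$ within time $2/v_0$ and stays at or above that level. Because $gc_0>h_*$, every path in $[-M,M]$ reaches that level by time $w+T_*$, with $T_*$ independent of $w$. Fix $w>\max(1,T_*,2/v_0)$. This gives (A). Since $Y=\xi+o(1)$ on the bounded interval $[0,4w]$, claims (B) and (C) follow too.

It remains to control the variance. The quantity $Q=\mathbb E(x-\xi)^2$ obeys
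$$\dot Q=2\mathbb E[(x-\xi)^2(1-x^2-x\xi-\xi^2)]+2D.$$
Thus $\dot Q\le2Q+2D$ always, and $\dot Q\le-3Q+o(1)$ on $[2w,H]$, where $\xi\ge1$ and $x\ge1-o(1)$. The variance at time $H$ is therefore at most half the initial variance plus $o(1)$. ∎

## 5. Phase Diagram

**Theorem 1.** *Fix $\varepsilon\ne0$ and $\eta>0$, and let $\Delta$ be given by (9). For all sufficiently small $D$ the following hold.*

*(a) If $g<1/3$ and $\tau\le e^{(\Delta-\eta)/D}$, every solution of (1) converges to a stationary state.*

*(b) There is an $L\le e^{(\Delta+\eta)/D}$, independent of $D$ if $g>1/3$, with two properties.*

- *Each positive integer $n\le\tau/L$ with $(-1)^n=\operatorname{sign}\varepsilon$ gives a different oscillatory state. It has $\max X=-\min X>1$ and minimal period between $2\tau/n$ and $2(\tau+L)/n$.*
- *If $\varepsilon<0$ and $\tau\ge L$, the mean field of an ensemble held at $x=m$ until $t=0$ swings forever between values above $1$ and below $-1$. The same is true for all initial data close enough to these, uniformly in the history and in mean square in $x(0)$.*

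*(c) If $g<2$, then for fixed $n$ and $D\to0$ the Hopf delays satisfy*
$$\tau_n\sim\Big(n\pi-\arccos\frac g2\Big)\frac{\pi\sqrt{4-g^2}}{2\sqrt2\,g}\,D\,e^{1/4D}.$$

Together with $\tau_c\ge1/g$, parts (a) and (b) give $D\ln\tau_c\to\Delta$ for the infimum $\tau_c$ of the delays that admit an oscillatory state. Since $\Delta<1/4$, oscillations begin at delays exponentially shorter than the Hopf delay whenever $g<2$. For $-2<\varepsilon<0$ and $L\le\tau<\tau_1$, the stable disordered state coexists with an open set of permanently oscillating solutions.

To first order in $g$ we have $\Delta\approx(1-4g)/4$, the exponent of the two-state hopping rate of [1] at $X=1$. That approximation vanishes at $g=1/4$, whereas the true threshold exponent vanishes at $g=1/3$.

*Proof of (a).* The idea is that motion inside the wells has loop gain below one, while transport between the wells produces exponentially much entropy. After renaming $\eta$, assume $\tau\le e^{(\Delta-4\eta)/D}$ with $4\eta<\Delta$.

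Choose $M\in(m,2/\sqrt3)$ with $h_1=gM<h_*$, and choose $y\in(a_0,1/\sqrt3)$, so that $I(y)>\Delta-\eta$ in Lemma 1. Since $S(gM)\to x_+(gM)<M$, we have $m_D<M$. By (6), $|h|\le h_1$ eventually. All times below are large enough for Lemma 1 to apply. Put $T=D^{-2}$ and $K=K_h$.

*Step 1: the kernel at long lags.* For $y\le|x|<a_1$ the drift points strictly outward, and $f'<0$ for $|x|>1/\sqrt3$. Hence there are a constant $\kappa>0$ and a smooth even function $\Lambda$, constant for large $|x|$, such that
$$f'+(f+h)\Lambda'\le-2\kappa\qquad(|x|\ge y,\ |h|\le h_1).$$
It suffices to take $\Lambda'\le0$ on $x>0$, very negative from $y$ to slightly beyond $1/\sqrt3$, and zero from slightly below $a_1$ onward.

Let $\vartheta$ be the first time from $s$ on at which $|x|\le y$. For each fixed $p\ge1$ and small $D$, Itô's formula shows that $\exp\{p[\Lambda(x)+\int_s^{\,\cdot}(f'+\kappa)]\}$ is a supermartingale up to $\vartheta$. We use $p=1$ on the event $\vartheta>t$. On its complement we use the Markov property at $\vartheta$, the bound (4), and Hölder's inequality with a large $p$. By Lemma 1, for $t-s\le T$,
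$$\begin{aligned}K(t,s)&\le Ce^{-\kappa(t-s)}+C_pD^{-1/2}\,\mathbb P(\vartheta\le t)^{1-1/p}\\&\le Ce^{-\kappa(t-s)}+e^{-(\Delta-2\eta)/D}.\end{aligned}\tag{11}$$
Fix $T_0$, independent of $D$, with $Ce^{-\kappa T_0}/\kappa<0.1$.

*Step 2: the kernel at short lags.* By Lemma 1, an element changes wells during $[t-2\tau-3/D,\,t]$ with probability $o(1)$. Let $q$ be the fraction in the left well at time $t$. By symmetry we may assume $q\le1/2$. Positions satisfy $1/\sqrt3\le|x|\le2/\sqrt3$ up to $o(1)$, so throughout this interval
$$-0.3\le X\le2/\sqrt3-\sqrt3\,q+o(1).\tag{12}$$
The flow inside each well is contracting. A bound on $h$ that lasts for a time $1/D$ therefore bounds the positions by the corresponding roots $x_\pm$, up to $o(1)$.

If $\varepsilon<0$, (12) gives $h\le0.1$. This gives $X\le x_+(0.1)+o(1)<1.05$, and one delay later $|h|\le0.35$. If $\varepsilon>0$ and $q\ge1/16$, (12) gives $|h|\le0.35$ directly. In both cases $|x|\ge0.7$ with probability $1-o(1)$, because $f(0.7)>0.35$, and there $f'\le-0.47$.

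If $\varepsilon>0$ and $q<1/16$, then $X>0$ and $0\le h\le h_*-q/\sqrt3+o(1)$. The right well again has $f'\le-0.47$. For the left well, write $x_-(h_*-q/\sqrt3)=-1/\sqrt3-\alpha$, so that $\sqrt3\alpha^2+\alpha^3=q/\sqrt3$. At this point $(f')^2=(2\sqrt3\alpha+3\alpha^2)^2\ge4q$. At lag $s\le T_0$ the left well thus contributes at most $qe^{-2\sqrt q\,s}+o(1)$ to $K$.

Maximizing over $q$, we obtain in all cases
$$K(t,t-s)\le e^{-0.47s}+\min\{1/16,\,(es)^{-2}\}+o(1),\qquad0\le s\le T_0.$$
The first two terms have integrals below $2.13$ and $0.19$. Together with (11), this bounds $K(t,t-s)$ on $[0,T]$ by a function of $s$ alone whose integral is less than $2.5$.

*Step 3: entropy production.* The value $X(t)$ is determined by $\rho(\cdot,t-T)$ and the field on $[t-T,t]$. Differentiating both dependences and integrating $\partial_t\rho=-\partial_xj$ by parts gives
$$\dot X(t)=\varepsilon\int_{t-T}^tK(t,s)\dot X(s-\tau)\,ds+\int\Phi_{t,t-T}(x)\,j(x,t-T)\,dx.\tag{13}$$
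By Cauchy–Schwarz, (4) and (11), the square of the last term is at most
$$\sigma(t-T)\int\Phi^2\rho\;\le\;CD^{-1/2}K(t,t-T)\,\sigma(t-T)\;\le\;e^{-(\Delta-3\eta)/D}\sigma(t-T).$$
Let $A^2=\int_{t_0}^{t_1}\dot X^2dt$. Young's inequality, $2.5g<5/6$ and (3) give
$$A\le\tfrac56A+C+e^{-(\Delta-3\eta)/2D}\,(C+g\tau A^2)^{1/2},$$
where $C$ may depend on $D$ and on the solution, but not on $t_1$. The last term is at most a constant plus $e^{-\eta/2D}A$. So $A$ stays bounded as $t_1\to\infty$, and $\dot X\to0$ by uniform continuity.

By (5), every limit point of $X$ solves $c=S(\varepsilon c)$. There are at most three such values, so $X$ converges. The law then converges to the corresponding Gibbs measure. ∎

*Proof of (b).* We combine a fixed point argument on a set of wave forms, in the tradition of Jones [11], with the reappearance of periodic solutions at other delays [12].

Let $H\in[\tau/n,(\tau+2w)/n]$. Identify $[0,H]$ with $[0,L]$ by fixing $[0,L-w]$ and rescaling the rest linearly. This leaves (10) unchanged. Let $\mathcal S$ be the closed convex set of continuous functions $u$ with $|u|\le M$, $u(L)=-u(0)$ and $u\ge\ell$ on $[w,L]$. Define
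$$\Pi u(t)=\max\Big\{u(t),\,\psi\big(\max_{[0,t]}u\big)\Big\}\quad(t\le w),\qquad\Pi u(t)=u(t)\quad(t>w).$$
Because $\psi(y)\le\min(y,c_0)$, the function $\Pi u$ lies in $\mathcal S$ and has the same running maximum as $u$. Thus $\Pi$ is a continuous retraction onto the pulses in $\mathcal S$.

Given $(u,H)$, extend $\Pi u$ so that it changes sign under a shift by $H$, and put $Y=G[g\Pi u]$. The periodic law is left at time $0$, by (A), (K1) and the variance contraction in the proof of Lemma 2. By that lemma and antiperiodicity, $Y(r+\cdot)$ is a pulse of length $H$. The map
$$(u,H)\mapsto\big(Y(r+\cdot),\,(\tau+r)/n\big)$$
is continuous by (5), and compact because $Y$ is uniformly Lipschitz.

Schauder's theorem gives a fixed point. There $u$ is a pulse, so $\Pi u=u$ and
$$gu(t)=gY(t+r)=gY(t-\tau+nH)=\varepsilon Y(t-\tau).$$
Hence $X=Y$ solves (1), and $\max X\ge c_0>1$. It is antiperiodic and positive on an interval of length $H-w>2H/3$, so its minimal period is $2H$. The ranges of $H$ for different admissible $n$ are disjoint, since $nw<\tau$.

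Finally let $\varepsilon<0$ and $u(t)=-X(t-\tau)$. Suppose that $u$ is a pulse on $[s,s+\tau]$ and that the ensemble is left at time $s$. Lemma 2 gives $X\le-1/8$ on $[s,s+r]$, so the pulse extends to $s'=s+\tau+r$. Applied to the extended pulse, the lemma shows that $X$ is a pulse on $[s+r,s']$ and that the ensemble is right at $s'$. The mirror image of our assumption therefore holds at $s'$, and induction continues forever. The stated initial data satisfy the mirrored assumption at $s=0$. ∎

*Proof of (c).* At $h=0$, minus the generator has one small nonzero eigenvalue $\lambda_1\sim(\sqrt2/\pi)e^{-1/4D}$, and the rest of its nonzero spectrum stays bounded away from zero [13]. The measure $\mu=D\nu/\lambda$ has total mass $\langle x^2\rangle\to1$, so $\nu(\{\lambda_1\})\sim\lambda_1/D$. The stationary process concentrates at $\pm1$, so $K_0(t)\to e^{-2t}$ and $\nu\to\delta_2$ weakly. Consequently, for fixed $\Omega>0$,
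$$\chi(i\Omega\lambda_1/D)\to\tfrac12-i/\Omega.$$
Since $|\chi(i\omega)|$ is monotone, $D\omega_0/\lambda_1\to2g/\sqrt{4-g^2}$ and $\cos\theta\to g/2$. Inserting these limits in (8) gives the result. ∎

The next theorem describes the diagram at arbitrary noise strength.

**Theorem 2.** *Let $D>0$.*

*(a) If $g\le\varepsilon_c$, then $X(t)\to0$ for every delay and all initial data.*

*(b) If $\varepsilon<-\varepsilon_c$, an oscillatory state exists for every $\tau>\tau_3$. If $\varepsilon>\varepsilon_c$, one exists for every $\tau>\tau_2$, except possibly $\tau=\tau_4$.*

*(c) If $\varepsilon>0$, every oscillatory state has arbitrarily small perturbations for which $X(t)\to m_D$.*

By (c), the oscillations at positive feedback that are reported as stable in [1] are not stable solutions of (1).

*Proof.* Part (a) is (6).

For (b) we use the following form of the global Hopf theorem [14]. Consider a compact fixed point problem with two real parameters, equivariant under an isometric circle action that fixes only $0$. Suppose that its linearization at $0$ depends continuously on the parameters and is singular only at isolated points. Adjoin these points to the closure of the nontrivial solutions. Then, on each compact component, the winding numbers of the characteristic determinant of the first Fourier mode sum to zero.

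We apply this to continuous functions with $y(s+\pi)=-y(s)$ and the equation
$$y(s)=G[gy(\omega\,\cdot)]\big((s+\varphi)/\omega\big),\qquad\omega>0,\ \varphi\in\mathbb R.$$
The hypotheses follow from Section 3. On the odd mode $k$ the determinant is $1-g\chi(ik\omega)e^{ik\varphi}$. It vanishes when $k\omega=\omega_0$ and $k\varphi\equiv\theta\pmod{2\pi}$. Let $\mathcal C$ be the component through $(0,\omega_0,\varphi=\theta)$. The winding number there is $\pm1$, by the strict monotonicity of $|\chi|$.

As in [15], we confine the branch by excluding special periods. At $\varphi=0$ or $\pi$ there is no singular point. There is also no nontrivial solution, because $h=\pm gX$ and (2) then forces $\dot X=0$. Hence $0<\varphi<\pi$ on $\mathcal C$. This strip contains no other singular point with $k=1$, so $\mathcal C$ is not compact.

On $\mathcal C$ we have $|y|\le m_D$, by the argument for (6). Moreover (2) gives $\|\dot X\|_2\le g\|X\|_2$ over a period, so $\omega\le g$ by Wirtinger's inequality. Therefore $\inf_{\mathcal C}\omega=0$.

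Each nontrivial point of $\mathcal C$ solves (1) with $\varepsilon=(-1)^ng$ and $\tau=(n\pi-\varphi)/\omega$. For $n\ge2$ this delay is continuous and unbounded on $\mathcal C$, so it takes every value above $\tau_n$. At a trivial point with $k\ge3$ it equals one of the thresholds (8) and exceeds $3(n-1)\pi/\omega_0$. Such a threshold is larger than $\tau_{n+2}$ if $n\ge3$, and is at least $\tau_4$ if $n=2$. Nontrivial solutions thus cover $(\tau_2,\tau_4)$ and every interval $(\tau_n,\tau_{n+2}]$ with $n\ge3$.

For (c) we adapt Hirsch's argument against attracting cycles in monotone systems [16]. Let $P$ be an oscillatory mean field with period $T_P$. Then $|P|\le m_D$, and strict positivity in (5) gives $\max P<S(\varepsilon\max P)$. Hence $\max P>0$.

Prepare the ensemble with the signal $X=P+\delta$ for all $t<0$, and then close the loop. This perturbation vanishes as $\delta\to0$. By comparison, $X\ge P(\cdot+s)$ at all times for all sufficiently small $|s|$.

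The function $Z(t)=\liminf_{k}X(t+kT_P)$ is continuous and periodic, and $Z\ge G[\varepsilon Z(\cdot-\tau)]$. The set of shifts $s$ with $Z\ge P(\cdot+s)$ is closed and contains an interval. Equality cannot hold identically for any of them, because a translate of $P$ cannot dominate a different translate. By (5) the inequality is then strict everywhere, so the set is also open. Thus $\liminf X=\min Z\ge\max P>0$. Finally, $\liminf X\ge S(\varepsilon\liminf X)$ and (6) give $X\to m_D$. ∎

## 6. Coherence Resonance

Tsimring and Pikovsky [17] found that a single element with delayed feedback oscillates most regularly at an intermediate noise strength, and the same effect was observed for networks in [1]. In the infinite network it takes a sharp form: the oscillations exist only within a window of noise strengths.

The substitution $x=\sqrt D\,y$ shows that $1/\varepsilon_c$ is the second moment for the weight $e^{y^2/2-Dy^4/4}$. This moment decreases strictly with $D$, because $y^2$ and $y^4$ are positively correlated. Hence $\varepsilon_c(D)$ increases from $0$ to $\infty$, and there is a unique $D_c$ with $\varepsilon_c(D_c)=g$.

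**Corollary.** *Let $0<g<1/3$ and $\eta>0$. For all sufficiently large $\tau$, an oscillatory state exists whenever*
$$\frac{\Delta+\eta}{\ln\tau}\le D\le D_c-\eta,$$
*while every solution becomes stationary if $D\le(\Delta-\eta)/\ln\tau$ or $D\ge D_c$.*

*Proof.* Convergence follows from Theorems 1(a) and 2(a). Theorem 1(b), applied with $\eta/2$, gives existence for $D$ below some fixed $D_0$. For larger $D$, the bound $|\chi(i\omega)|\ge\chi(0)\gamma^2/(\gamma^2+\omega^2)$ gives $\omega_0\ge\gamma\sqrt{g/\varepsilon_c-1}$. The thresholds $\tau_3$ and $\tau_4$ are therefore bounded on $[D_0,D_c-\eta]$, and Theorem 2(b) applies. ∎

Linear theory would put the lower edge of the window at $D\approx1/(4\ln\tau)$. The true edge is lower by the factor $(1+g)^{1/2}(1-3g)^{3/2}$, because an oscillating ensemble lowers its own barrier.

All these results take the number of elements to infinity first, so they do not address the spectral linewidth of a finite network. For negative feedback we have proved permanent oscillation on an open set of initial data; whether these solutions converge to a single periodic orbit remains open.
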